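\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}

\begin{document}
\baselineskip16pt

\title[An elementary proof for weak $L^2$ eigenfunctions]
{An elementary proof of the characterization of weak $L^2$ eigenfunctions on rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/K$ be a rank one Riemannian symmetric space of noncompact type and let $\lambda\in\R\setminus\{0\}$. P.~Kumar proved that the Poisson transform $\PP_\lambda$ maps $L^2(K/M)$ boundedly onto the space of weak $L^2$ eigenfunctions of the Laplace--Beltrami operator with eigenvalue $-(\lambda^2+\rho^2)$. We give a short proof of both the boundedness and the surjectivity, using only classical properties of spherical functions. No singular integral, maximal function or $K$-type expansion is needed. The proof also bounds the norm of $\PP_\lambda$ by $C(1+|\lambda|^{-1})$, which has the correct order as $\lambda\to0$.
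\end{abstract}
\maketitle

\section{Introduction}

On a Riemannian symmetric space $X=G/K$ of noncompact type and rank one, the Poisson transform
\[
\PP_\lambda F(x)=\int_{K/M}e^{(i\lambda+\rho)A(x,b)}F(b)\,db
\]
sends functions on the boundary $K/M$ to solutions of
\begin{equation}\label{eigen}
\Delta u=-(\lambda^2+\rho^2)u .
\end{equation}
The notation is explained in Section 2. It is natural to ask which size condition on $u$ corresponds to $F\in L^q(K/M)$. For $2<q<\infty$ and $\operatorname{Im}\lambda=(2/q-1)\rho$, the work of Lohou\'e and Rychener \cite{LR} and of Sj\"ogren \cite{S} shows that the condition is $u\in L^{q,\infty}(X)$.

When $q=2$ the parameter $\lambda$ is real, and one cannot simply replace the kernel by its modulus. Doing so leads to $\PP_0$, and $\PP_01$ does not belong to $L^{2,\infty}(X)$. For real $\lambda\ne0$, Strichartz \cite{Str} conjectured that $\PP_\lambda L^2(K/M)$ consists of the solutions of \eqref{eigen} for which
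\begin{equation}\label{ball}
\sup_{R\ge1}\frac1R\int_{B(o,R)}|u(x)|^2\,dx<\infty .
\end{equation}
This was proved by Ionescu \cite{Io} in rank one (see also \cite{BS}), and its higher rank version by Kaizuka \cite{Ka}. The weak $L^2$ characterization is due to Kumar \cite[Theorem 1.1]{Ku}. Our purpose is to give a simple proof of his theorem, which we state with the dependence on $\lambda$ that the proof provides.

\begin{Theorem}\label{main}
There is a constant $C$, depending only on $X$, such that for all $\lambda\in\R\setminus\{0\}$ and $F\in L^2(K/M)$,
\begin{equation}\label{estimate}
\|\PP_\lambda F\|_{L^{2,\infty}(X)}\le C\,(1+|\lambda|^{-1})\,\|F\|_{L^2(K/M)} .
\end{equation}
For such $\lambda$, a solution $u$ of \eqref{eigen} lies in $L^{2,\infty}(X)$ precisely when $u=\PP_\lambda F$ with $F\in L^2(K/M)$.
\end{Theorem}

The proof in \cite{Ku} transfers the problem to the nilpotent group $\bar N$, where the Poisson kernel is explicit. It then uses the Hardy--Littlewood maximal theorem and the $L^2$ boundedness of the maximal truncations of a Knapp--Stein singular integral. For the converse it appeals to Ionescu's theorem. We use none of these results.

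Our starting point is that $u=\PP_\lambda F$ can also be written as $\PP_{-\lambda}F^\sharp$, with $\|F^\sharp\|_2\le\|F\|_2$. We apply $\partial_r+\rho+i\lambda$ to the first expression and $\partial_r+\rho-i\lambda$ to the second, and subtract. This gives $2i\lambda u$ as a difference of two integrals in which it is safe to take absolute values. The resulting positive kernel is estimated by one application of Fubini's theorem. For the converse, the mean value property expresses $u$ as a pointwise limit of Poisson transforms of a bounded family in $L^2(K/M)$.

Several of the ingredients have earlier sources. The map $F\mapsto F^\sharp$ is the familiar intertwining operator between the principal series with parameters $\pm\lambda$, and it appears in Kaizuka's scattering formula \cite{Ka}; we need no formula for it. The operators $\partial_r+\rho\pm i\lambda$ are those of the Sommerfeld radiation condition. The closest precedent we know for our pointwise bound is on homogeneous trees, where Kumar and Rano \cite{KR} dominate the Poisson transform by the martingale maximal functions of $F$ and of a martingale transform of $F$. Squaring an integral and ordering the two variables, as we do in Step 3 below, is the device of Kolmogorov, Seliverstov and Plessner \cite[Chapter XIII]{Z}. Lemma \ref{growth} is known \cite{KRS,Ku}, and we include its proof. Finally, averages like \eqref{FR} occur in the inversion formulas of \cite{BS,Ka}.

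\section{Notation and Preliminaries}

Let $G$ be a connected noncompact semisimple Lie group with finite center and real rank one. Fix an Iwasawa decomposition $G=KAN$, write $g\in K\exp (H(g))N$, and let $M$ be the centralizer of $A$ in $K$. Let $m_1$ and $m_2$ be the multiplicities of the roots $\alpha$ and $2\alpha$, and put $\rho=\frac12(m_1+2m_2)$. We identify the Lie algebra of $A=\{a_t\}$ with $\R$ by means of $\alpha$. The metric $d$ on $X=G/K$ is scaled so that $t\mapsto a_t\cdot o$ has unit speed, where $o=eK$. We write $|x|=d(o,x)$, and $B(x,R)$ for the ball of center $x$ and radius $R$. The symbol $\partial_r$ denotes differentiation along the geodesic rays from $o$.

The measures $dk$ on $K$ and $db$ on $K/M$ are the $K$-invariant probability measures. The invariant measure $d\mu(x)=dx$ on $X$ is normalized by
\[
\int_Xf(x)\,dx=\int_0^\infty\!\!\int_Kf(ka_r\cdot o)\,dk\,J(r)\,dr,
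\qquad J(r)=(2\sinh r)^{m_1}(2\sinh2r)^{m_2}.
\]
Thus $J(r)\le e^{2\rho r}$, and as $r\to\infty$,
\begin{equation}\label{J}
e^{-2\rho r}J(r)\to1,\qquad J'(r)/J(r)=2\rho+O(e^{-2r}).
\end{equation}
On radial functions, $\Delta=\partial_r^2+(J'/J)\partial_r$.

Put $A(gK,kM)=-H(g^{-1}k)$. This function is smooth on $X\times K/M$, and $-A(\cdot,b)$ is the Busemann function of $b$ that vanishes at $o$. In particular,
\begin{equation}\label{lip}
|\partial_rA(x,b)|\le1\qquad(x\ne o).
\end{equation}
The functions $e_\lambda(x,b)=e^{(i\lambda+\rho)A(x,b)}$ solve \eqref{eigen} in $x$, and hence so does $\PP_\lambda F$. The function $\PP_\lambda1$ is radial, and we write $\PP_\lambda1(x)=\phi_\lambda(|x|)$. From now on $\lambda$ is real, so that $\overline{e_\lambda}=e_{-\lambda}$.

We need three classical facts about the spherical functions $\phi_\lambda$; see \cite[Chapter IV]{H} and \cite[Chapter 4]{GV}.

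\smallskip
\noindent\emph{Mean value property.} If $u$ solves \eqref{eigen}, then its mean over the sphere of center $x$ and radius $r$ equals $\phi_\lambda(r)u(x)$.

\smallskip
\noindent\emph{Symmetry.} The function $\phi_\lambda=\phi_{-\lambda}$ is real valued, and
\begin{equation}\label{product}
\phi_\lambda(d(x,y))=\int_{K/M}e_\lambda(x,b)\,e_{-\lambda}(y,b)\,db .
\end{equation}

\noindent\emph{Behavior at infinity.} We have $0<\phi_0(r)\le C(1+r)e^{-\rho r}$. For $\lambda\ne0$,
\[
e^{\rho r}\phi_\lambda(r)=2\operatorname{Re}\big(\mathbf c(\lambda)e^{i\lambda r}\big)+o(1)\qquad(r\to\infty),
\]
where Harish-Chandra's function $\mathbf c(\lambda)$ is nonzero. Squaring and using \eqref{J}, we see that
\begin{equation}\label{I}
I(R):=\int_0^R\phi_\lambda(r)^2J(r)\,dr
\quad\text{satisfies}\quad
\lim_{R\to\infty}\frac{I(R)}R=2|\mathbf c(\lambda)|^2>0 .
\end{equation}

The space $L^{2,\infty}(X)$ consists of the measurable functions $u$ for which
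\[
\|u\|_{2,\infty}=\sup_{s>0}s\,\mu\{|u|>s\}^{1/2}
\]
is finite. We write $\|\cdot\|_2$ for the norm of $L^2(K/M)$. Constants denoted by $C$ depend only on $X$, and those denoted by $C_\lambda$ may also depend on $\lambda$.

\section{Proof of Theorem \ref{main}}

We begin with the norm estimate.

\begin{Proposition}\label{weak}
Inequality \eqref{estimate} holds for all $\lambda\in\R\setminus\{0\}$ and $F\in L^2(K/M)$.
\end{Proposition}

\begin{proof}
Let $u=\PP_\lambda F$.

\smallskip
\noindent\emph{Step 1: a second representation of $u$.}
Take finitely many points $x_j\in X$ and scalars $c_j\in\C$. By \eqref{product} and the identity $\phi_\lambda=\phi_{-\lambda}$, the two functions $\sum_jc_je_{\pm\lambda}(x_j,\cdot)$ have the same squared norm, namely $\sum_{j,l}c_j\overline{c_l}\,\phi_\lambda(d(x_j,x_l))$. Hence
\[
\Big|\sum_jc_ju(x_j)\Big|
\le\|F\|_2\Big\|\sum_jc_je_{\lambda}(x_j,\cdot)\Big\|_2
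=\|F\|_2\Big\|\sum_jc_je_{-\lambda}(x_j,\cdot)\Big\|_2 .
\]
So $e_{-\lambda}(x,\cdot)\mapsto u(x)$ defines a linear functional of norm at most $\|F\|_2$ on the span of these functions. By the Riesz representation theorem there is $F^\sharp\in L^2(K/M)$ such that
\[
u=\PP_{-\lambda}F^\sharp,\qquad\|F^\sharp\|_2\le\|F\|_2 .
\]

\noindent\emph{Step 2: domination by a positive kernel.}
For $x\ne o$ define
\[
Q(x,b)=\big(1+\partial_rA(x,b)\big)e^{\rho A(x,b)}=\rho^{-1}(\partial_r+\rho)\,e_0(x,b).
\]
By \eqref{lip}, $Q\ge0$. Differentiation gives
\[
(\partial_r+\rho\pm i\lambda)\,e_{\pm\lambda}=(\rho\pm i\lambda)\,e^{\pm i\lambda A}\,Q .
\]
By Step 1,
\[
2i\lambda u=(\partial_r+\rho+i\lambda)\PP_\lambda F-(\partial_r+\rho-i\lambda)\PP_{-\lambda}F^\sharp ,
\]
and therefore
\begin{equation}\label{dominate}
|u(x)|\le\frac{|\rho+i\lambda|}{2|\lambda|}\int_{K/M}Q(x,b)\big(|F(b)|+|F^\sharp(b)|\big)\,db .
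\end{equation}

We next compute the averages of $Q$. The mean of $e_0(ka_r\cdot o,b)$ over $b$ is $\phi_0(r)$ by definition. Its mean over $k$ is also $\phi_0(r)$, by the mean value property. Applying $\rho^{-1}(\partial_r+\rho)$ gives, for all $k$ and $b$,
\begin{equation}\label{means}
\int_{K/M}Q(ka_r\cdot o,b')\,db'=\int_KQ(k'a_r\cdot o,b)\,dk'
=\phi_0(r)+\rho^{-1}\phi_0'(r)=:\psi(r).
\end{equation}
Unlike $\phi_0$, the function $\psi$ satisfies
\begin{equation}\label{psi}
\psi(r)\le Ce^{-\rho r}\qquad(r\ge0).
\end{equation}
Indeed, \eqref{lip} gives $|\phi_0'|\le\rho\phi_0\le C(1+r)e^{-\rho r}$. Using the equation $\phi_0''+(J'/J)\phi_0'+\rho^2\phi_0=0$ and \eqref{J}, we obtain for $r\ge1$
\[
\rho\,(e^{\rho r}\psi)'=e^{\rho r}(\phi_0''+2\rho\phi_0'+\rho^2\phi_0)
=(2\rho-J'/J)\,e^{\rho r}\phi_0'=O(re^{-2r}).
\]
This is integrable on $[1,\infty)$, so the continuous function $e^{\rho r}\psi$ is bounded.

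\smallskip
\noindent\emph{Step 3: the level sets.}
Let $s>0$, let $E\subset\{|u|>s\}$ have finite measure, and put $g(b)=\int_EQ(x,b)\,dx$. By \eqref{means} and \eqref{psi}, for every $b$ and $R$,
\[
\int_{|y|\le R}Q(y,b)\,dy=\int_0^R\psi(r)J(r)\,dr\le Ce^{\rho R}.
\]
Write $g(b)^2$ as an integral over $E\times E$. By symmetry it is at most twice the integral over the part where $|y|\le|x|$. Thus
\[
g(b)^2\le2\int_EQ(x,b)\int_{|y|\le|x|}Q(y,b)\,dy\,dx\le C\int_EQ(x,b)\,e^{\rho|x|}\,dx .
\]
Integrating in $b$ and using \eqref{means} and \eqref{psi} again, we get
\[
\|g\|_2^2\le C\int_E\psi(|x|)\,e^{\rho|x|}\,dx\le C\mu(E).
\]
Now integrate \eqref{dominate} over $E$ and apply the Cauchy--Schwarz inequality:
\[
s\,\mu(E)\le\frac{|\rho+i\lambda|}{|\lambda|}\,\|F\|_2\|g\|_2\le C(1+|\lambda|^{-1})\,\|F\|_2\,\mu(E)^{1/2}.
\]
Taking $E=\{|u|>s\}\cap B(o,R)$ and letting $R\to\infty$ proves \eqref{estimate}.
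\end{proof}

For the converse we first pass from the weak $L^2$ condition to condition \eqref{ball}.

\begin{Lemma}\label{growth}
If $u\in L^{2,\infty}(X)$ solves \eqref{eigen}, then
\[
\int_{B(o,R)}|u(x)|^2\,dx\le C_\lambda R\,\|u\|_{2,\infty}^2\qquad(R\ge1).
\]
\end{Lemma}

\begin{proof}
We may assume that $\|u\|_{2,\infty}=1$. Choose $\delta>0$ so that $\phi_\lambda\ge\frac12$ on $[0,\delta]$, and let $v=\mu(B(o,\delta))$. The mean value property gives
\[
\frac v2\,|u(x)|\le\int_{B(x,\delta)}|u(y)|\,dy\le\int_0^\infty\min(v,s^{-2})\,ds=2\sqrt v .
\]
Hence $|u|\le L:=4/\sqrt v$ on $X$. Splitting the integral of the distribution function at height $Le^{-\rho R}$, we find
\begin{equation}\label{layer}
\int_{B(o,R)}|u|^2\,dx\le L^2e^{-2\rho R}\mu(B(o,R))+\int_{Le^{-\rho R}}^L\frac{2\,ds}s\le CL^2+2\rho R .
\end{equation}
This proves the lemma.
\end{proof}

The next statement is the converse half of Ionescu's theorem \cite{Io}. We prove it directly.

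\begin{Proposition}\label{converse}
Let $\lambda\in\R\setminus\{0\}$. If $u$ satisfies \eqref{eigen} and \eqref{ball}, then $u=\PP_\lambda F$ for some $F\in L^2(K/M)$.
\end{Proposition}

\begin{proof}
For $R\ge1$, with $I(R)$ as in \eqref{I}, define
\begin{equation}\label{FR}
F_R(b)=\frac1{I(R)}\int_{B(o,R)}u(y)\,e_{-\lambda}(y,b)\,dy .
\end{equation}
Let $h\in L^2(K/M)$. Proposition \ref{weak} and Lemma \ref{growth} show that $\|\PP_{-\lambda}h\|_{L^2(B(o,R))}\le C_\lambda R^{1/2}\|h\|_2$. Hence
\[
\Big|\int_{K/M}F_R\,h\,db\Big|=\frac1{I(R)}\Big|\int_{B(o,R)}u\;\PP_{-\lambda}h\,dy\Big|
\le\frac{C_\lambda R^{1/2}}{I(R)}\,\|u\|_{L^2(B(o,R))}\|h\|_2 .
\]
By \eqref{ball} and \eqref{I}, the family $(F_R)$ is bounded in $L^2(K/M)$. So there is a sequence $R_j\to\infty$ along which $F_{R_j}$ converges weakly to some $F\in L^2(K/M)$. In particular, $\PP_\lambda F_{R_j}(x)\to\PP_\lambda F(x)$ for every $x$.

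It remains to show that $\PP_\lambda F_R(x)\to u(x)$ for each fixed $x$. Formula \eqref{product} and the mean value property give, respectively,
\begin{align*}
\PP_\lambda F_R(x)&=\frac1{I(R)}\int_{B(o,R)}\phi_\lambda(d(x,y))\,u(y)\,dy,\\
u(x)&=\frac1{I(R)}\int_{B(x,R)}\phi_\lambda(d(x,y))\,u(y)\,dy .
\end{align*}
Only the centers of the balls differ. Let $R>|x|$. Every $y$ in the symmetric difference of the two balls satisfies $|y|\le R+|x|$ and $R-|x|\le d(x,y)\le R+|x|$. By the Cauchy--Schwarz inequality,
\[
|\PP_\lambda F_R(x)-u(x)|^2\le\frac{I(R+|x|)-I(R-|x|)}{I(R)}\cdot\frac1{I(R)}\int_{B(o,R+|x|)}|u|^2\,dy .
\]
As $R\to\infty$, the first factor tends to $0$ by \eqref{I}. The second stays bounded by \eqref{ball} and \eqref{I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{weak} gives \eqref{estimate}, so $\PP_\lambda F\in L^{2,\infty}(X)$ whenever $F\in L^2(K/M)$. Conversely, a solution of \eqref{eigen} in $L^{2,\infty}(X)$ satisfies \eqref{ball} by Lemma \ref{growth}. By Proposition \ref{converse} it equals $\PP_\lambda F$ for some $F\in L^2(K/M)$.
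\end{proof}

\section{Some consequences}

The applications in \cite[Section 4]{Ku} now come with explicit dependence on $\lambda$. For a bounded, compactly supported function $f$ on $X$, put
\[
\widetilde f(\lambda,b)=\int_Xf(x)\,e_\lambda(x,b)\,dx,\qquad
f*\phi_\lambda(x)=\int_Xf(y)\,\phi_\lambda(d(x,y))\,dy .
\]
These are the Helgason Fourier transform and the spectral projection of $f$. Such functions are dense in the Lorentz space $L^{2,1}(X)$, whose dual is $L^{2,\infty}(X)$.

\begin{Corollary}\label{restriction}
For $\lambda\in\R\setminus\{0\}$ both maps extend continuously to $L^{2,1}(X)$, and
\begin{align*}
\|\widetilde f(\lambda,\cdot)\|_2&\le C(1+|\lambda|^{-1})\,\|f\|_{L^{2,1}(X)},\\
\|f*\phi_\lambda\|_{2,\infty}&\le C(1+|\lambda|^{-1})^2\,\|f\|_{L^{2,1}(X)} .
\end{align*}
\end{Corollary}

\begin{proof}
Since $\int_{K/M}\widetilde f(\lambda,b)F(b)\,db=\int_Xf\,\PP_\lambda F\,dx$, the first inequality is dual to \eqref{estimate}. By \eqref{product}, $f*\phi_\lambda=\PP_\lambda\big(\widetilde f(-\lambda,\cdot)\big)$, so the second follows from the first and \eqref{estimate}.
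\end{proof}

\begin{Remark}
The factor $|\lambda|^{-1}$ in \eqref{estimate} cannot be improved as $\lambda\to0$. Apply \eqref{layer} to $u=\PP_\lambda1/\|\PP_\lambda1\|_{2,\infty}$, divide by $R$, and let $R\to\infty$. By \eqref{I} this gives
\[
\|\PP_\lambda1\|_{2,\infty}\ge\rho^{-1/2}|\mathbf c(\lambda)|,
\]
and $\mathbf c$ has a simple pole at the origin. Bhowmik and Dewan \cite{BD} asked how the $L^{2,1}\to L^{2,\infty}$ norm of the spectral projection depends on $\lambda$. Corollary \ref{restriction} gives an upper bound on rank one symmetric spaces. We do not claim that it is sharp for large $|\lambda|$.
\end{Remark}

\end{document}
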